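\documentclass[twocolumn,showpacs,preprintnumbers]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Generating single-mode (2+1) photons deterministically\\
from one seed photon with cw pumps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A scheme is presented in which one seed photon makes a continuously pumped
atom emit two probe photons in one temporal mode and one four-wave-mixing
photon in another. Nothing is emitted without the seed, and higher photon
numbers are absent. The model is solved exactly, including spontaneous
scattering. For long pulses the unconditional fidelity reaches $[C/(1+C)]^3$,
which tends to unity with the cooperativity $C$, whereas no linear Raman gain
medium exceeds $8/27$. We also determine, for arbitrary pulse shapes, the
highest fidelity open to any continuously pumped source, and construct
emitters with finitely many levels that approach it.
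\end{abstract}

\maketitle

\section{Introduction}

Yuan, Lu, Zhang and Deng \cite{Yuan} proposed to inject one photon into a
double-$\Lambda$ active Raman gain (ARG) medium driven by two cw pumps. The
seed stimulates a second probe photon, and four-wave mixing (FWM) supplies a
third photon. Their (2+1) group appears with a small probability, because the
gain has to be weak to suppress larger groups. Dong \emph{et al.}
\cite{Dong} later observed single-photon stimulated FWM in a fiber. Cascaded
down-conversion also yields photon triplets, again with a small probability
\cite{Hubel,Harper}.

Single quantum emitters can make the photon \emph{number} deterministic.
Koshino \cite{Koshino09} showed that an impedance-matched emitter splits a
photon with unit efficiency, and Chang \emph{et al.} \cite{Chang} obtained
this with a driven four-level atom in a bad cavity. Lepp\"akangas and
co-workers \cite{Lepp} proposed a Josephson photon multiplier, which has
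since been built \cite{Albert}. Koshino and co-workers \cite{Koshino22} found
deterministic three-photon down-conversion. The remaining difficulty is the
temporal \emph{mode}. The multiplier output is frequency entangled
\cite{Lepp} and in general multimode \cite{Zeller}, and such entanglement is
a known obstacle to coherent photon conversion \cite{Langford,Viswanathan}.
Nearly single-mode Fock states can be made with other resources. Groiseau
\emph{et al.} \cite{Groiseau} use an atom prepared in advance and a switched
laser. Lund \emph{et al.} \cite{Lund} merge a separately supplied photon into
a pulse and find numerically success probabilities above $0.996$.

Here we keep the resources of Ref.~\cite{Yuan}, one seed photon and cw pumps,
and make both the number and the mode deterministic. The figure of merit is
\begin{equation}
F=\langle 2_u,1_v|\rho_{\rm out}|2_u,1_v\rangle ,  \label{Fdef}
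\end{equation}
where $|2_u,1_v\rangle$ has two probe photons in the temporal mode $u$, one
FWM photon in the mode $v$, and no other output photons. No postselection is
made. There are two results. (1) For an atom with useful decay rate $R$ and
spontaneous rate $\gamma$, and an exponential seed of bandwidth $\Gamma$,
\begin{equation}
F\geq\left(\frac{R}{R+\gamma+\Gamma}\right)^{3}.  \label{main1}
\end{equation}
(2) For arbitrary seed and output modes, the supremum of $F$ over all
cw-pumped sources is given by Eq.~(\ref{main2}) below, and emitters with
finitely many levels approach it. To our knowledge, no earlier cw-pumped
photon multiplier has been shown to approach unit fidelity with a single-mode
Fock state.

Impedance matching is taken from Refs.~\cite{Koshino09,Chang}. That a
harmonic cascade radiates into one mode is known \cite{Paulisch,Groiseau},
and the factorization we use is an amplitude version of R\'enyi's
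representation of ordered exponential variables \cite{Renyi}. The new step is
to make the top of the cascade fast and let the seed waveform supply the first
waiting time. The upper bound in result (2) follows the theory of
time-translation symmetric operations \cite{Janzing,Gour,Chiribella}. What is
new there is its attainment for traveling photons.

Section~\ref{Model} defines the model and bounds the performance of linear
gain media. Section~\ref{Generation} derives the three-photon state and gives
a version built from double-$\Lambda$ atoms. Section~\ref{Conversion}
evaluates the efficiency and proves the optimality statements. Applications
follow in Sec.~\ref{Application}, imperfections in Sec.~\ref{Discussion}, and
conclusions in Sec.~\ref{Conclusion}.

\section{Model and analysis}
\label{Model}

\subsection{Theoretical model}

One atom is coupled to three one-dimensional channels, for example through
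bad cavities. Channel $0$ carries the seed, channel $3$ the probe photons
($\omega_3$), and channel $4$ the FWM photon ($\omega_4$). The seed may have
the probe frequency if it differs in direction or polarization. The fields
obey $[a_c(t),a_{c'}^\dag(t')]=\delta_{cc'}\delta(t-t')$.

It costs nothing to treat $N$ probe and $M$ FWM photons. The atom has lower
states $|n,m\rangle$ and excited states $|e_{nm}\rangle$ with
$0\le n\le N$ and $0\le m\le M$, except that $|N,M\rangle$ and
$|e_{00}\rangle$ are absent. The labels count the photons still to be
emitted. For $(N,M)=(2,1)$ there are five states of each kind. We choose
output bandwidths $\kappa_3$ and $\kappa_4$ and set
\begin{equation}
\lambda_{nm}=n\kappa_3+m\kappa_4,\qquad \Gamma=\lambda_{NM}.
\end{equation}
All couplings are resonant. In the rotating-wave and Markov approximations
\cite{Gardiner}, with $\hbar=1$,
\begin{equation}
H_I(t)=H+i\sum_{c=0,3,4}[L_c^\dag a_c(t)-a_c^\dag(t)L_c],  \label{HI}
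\end{equation}
where
\begin{subequations}
\label{ops}
\begin{eqnarray}
H&=&i{\sum_{n,m}}'\,\Omega_{nm}|e_{nm}\rangle\langle n,m|+{\rm H.c.},\\
L_0&=&\sqrt{R_0}\,|0,0\rangle\langle e_{NM}|,\\
L_3&=&\sum_{n,m}\sqrt{Rn\kappa_3/\lambda_{nm}}\,
|n-1,m\rangle\langle e_{nm}|,\\
L_4&=&\sum_{n,m}\sqrt{Rm\kappa_4/\lambda_{nm}}\,
|n,m-1\rangle\langle e_{nm}|.
\end{eqnarray}
\end{subequations}
The primed sum omits $(0,0)$ and $(N,M)$, and the pump amplitudes
$\Omega_{nm}$ are positive constants. Note that
$L_3^\dag L_3+L_4^\dag L_4=RP_e$, where $P_e$ projects on the excited states.

Spontaneous scattering is described by further jump operators with
$\sum_jJ_j^\dag J_j=\gamma P_e$. We assume that they take $|e_{nm}\rangle$ to
uncoupled levels or to lower states $|n',m'\rangle$ with $n'\le n$ and
$m'\le m$. Between jumps the atom evolves with the generator
\begin{equation}
G=-iH-\tfrac12L_0^\dag L_0-\tfrac12(R+\gamma)P_e .  \label{G}
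\end{equation}
The excited states are not eliminated.

The atom starts in $|0,0\rangle$. This state is annihilated by $H$ and by
every jump operator, so there is no output without a seed. After the seed is
absorbed, each probe emission lowers $n$, each FWM emission lowers $m$, and
nothing raises them. One seed therefore never gives more than $N$ probe or
$M$ FWM photons.

\subsection{Analysis of linear gain media}
\label{linear}

As a benchmark we draw some consequences of linear amplifier theory
\cite{Caves}. In the medium of Ref.~\cite{Yuan}, with its Langevin terms
restored, any probe output mode $A$ and FWM output modes $B_l$ have the form
\begin{eqnarray}
A&=&\textstyle\sum_j\mu_ja_j+\sum_k\nu_kb_k^\dag ,\notag\\
B_l&=&\textstyle\sum_k\mu'_{lk}b_k+\sum_j\nu'_{lj}a_j^\dag .  \label{Bog}
\end{eqnarray}
The seed occupies one mode $a_s$ among the $a_j$. All other field and
reservoir modes are in vacuum. Only this form is used, so the length,
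detunings and gain are arbitrary.

Put $g=1+\sum_k|\nu_k|^2=\sum_j|\mu_j|^2$. Collecting the vacuum modes gives,
up to phases,
\begin{equation}
A=\sqrt g\,(\sqrt\xi\,a_s+\sqrt{1-\xi}\,a')+\sqrt{g-1}\,b'^\dag
\end{equation}
with $0\le\xi\le1$. This is a loss followed by an ideal amplifier. The latter
takes $k$ photons to $k+j$ photons with probability
$\binom{k+j}{j}z^j(1-z)^{k+1}$, where $z=1-1/g$. Since $F$ cannot exceed the
probability of two photons in the mode $u$,
\begin{equation}
F\le 2\xi z(1-z)^2+(1-\xi)z^2(1-z)\le\frac{8}{27}.  \label{827}
\end{equation}

Ignoring the temporal modes helps little. By Eq.~(\ref{Bog}), normally
ordered moments of the $B_l$ are antinormally ordered moments of the $a_j$,
that is, averages over a nonnegative Husimi function. The FWM counts thus
follow a mixture of Poisson laws, $P_k=\langle I^ke^{-I}\rangle/k!$. Hence
$P_1\le1/e$, and the Cauchy-Schwarz inequality gives $P_2\ge P_1^2/2$.
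Moreover $\langle B_l^\dag B_l\rangle=\sum_j|\nu'_{lj}|^2+|\nu'_{ls}|^2$, so
the seed at most doubles the FWM emission that occurs without it.

\section{Generation of grouped photons}
\label{Generation}

\subsection{Three-photon amplitude and fidelity}

Let the seed have a normalized amplitude $f(t)$ that vanishes for $t<0$. We
define
\begin{equation}
h_\lambda(t)=\sqrt\lambda\,e^{-\lambda t/2}\theta(t),\quad
u=h_{\kappa_3},\quad v=h_{\kappa_4}.
\end{equation}
For a function $\phi$ with Laplace transform $\check\phi(s)$,
\begin{equation}
\langle h_\lambda|\phi\rangle=\sqrt\lambda\,\check\phi(\lambda/2).
\label{Lap}
\end{equation}

An output of $K=N+M$ photons is specified by ordered times
$t_1<\dots<t_K$ and a sequence of channels ${\bf c}=(c_1,\dots,c_K)$. Scalar
products are sums over ${\bf c}$ and integrals over the ordered times. Each
sequence is a path from $(N,M)$ to $(0,0)$. Let $\sigma_j=(n,m)$ be the label
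just before emission $j$, and let $\tau_j=t_j-t_{j-1}$. The weight
$\pi_{\bf c}$ of the path is the product of its branching ratios,
$n\kappa_3/\lambda_{nm}$ or $m\kappa_4/\lambda_{nm}$. Every path has the same
product of numerators, so
\begin{equation}
\pi_{\bf c}=\frac{N!\,M!\,\kappa_3^N\kappa_4^M}{\prod_j\lambda_{\sigma_j}},
\qquad \sum_{\bf c}\pi_{\bf c}=1 .  \label{pi}
\end{equation}

The target $|N_u,M_v\rangle$ has the ordered amplitude
$\sqrt{N!M!}\prod_jh_{\kappa_{c_j}}(t_j)$. Using Eq.~(\ref{pi}) and
$\sum_j\kappa_{c_j}t_j=\Gamma t_1+\sum_{j\ge2}\lambda_{\sigma_j}\tau_j$, we
rewrite it as
\begin{equation}
\Phi_{\bf c}=\sqrt{\pi_{\bf c}}\;h_\Gamma(t_1)
\prod_{j=2}^Kh_{\lambda_{\sigma_j}}(\tau_j).  \label{target}
\end{equation}
Only the first factor refers to absolute time. It can come from the seed, and
an atom without a clock can produce the others.

We now compute the actual output. Until the first jump the only excited
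amplitude is that of $|e_{NM}\rangle$, and it obeys
\begin{equation}
\dot x=-\tfrac12(R_0+R+\gamma)x+\sqrt{R_0}\,f(t).  \label{x}
\end{equation}
Once the seed is absorbed all inputs are in vacuum. The amplitude for $K$
emissions without scattering is then the usual product of jumps and no-jump
propagators \cite{Fischer},
\begin{equation}
\Psi_{\bf c}=\langle0,0|L_{c_K}e^{G\tau_K}\cdots
e^{G\tau_2}L_{c_1}|e_{NM}\rangle\,x(t_1).
\end{equation}
A fixed sign per photon has been absorbed in the output fields. Under $G$ each
pair $|n,m\rangle$, $|e_{nm}\rangle$ is closed. Its lower and upper
amplitudes obey
\begin{equation}
\dot\alpha=-\Omega_{nm}\beta,\qquad
\dot\beta=\Omega_{nm}\alpha-\tfrac12(R+\gamma)\beta,  \label{ab}
\end{equation}
with $\alpha(0)=1$ and $\beta(0)=0$. Writing $y=\sqrt R\,x$ and
$w_{nm}=\sqrt R\,\beta$, we have
\begin{equation}
\Psi_{\bf c}=\sqrt{\pi_{\bf c}}\;y(t_1)\prod_{j=2}^Kw_{\sigma_j}(\tau_j),
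\label{out}
\end{equation}
where
\begin{eqnarray}
\check y(s)&=&\frac{\sqrt{RR_0}\,\check f(s)}{s+(R_0+R+\gamma)/2},
\label{y}\\
\check w_{nm}(s)&=&\frac{\sqrt R\,\Omega_{nm}}
{s^2+s(R+\gamma)/2+\Omega_{nm}^2}.  \label{w}
\end{eqnarray}

Equations (\ref{target}) and (\ref{out}) factorize in the same variables.
Their overlap on each path is therefore a product of single integrals, which
Eq.~(\ref{Lap}) evaluates. With $\lambda=\lambda_{nm}$,
\begin{eqnarray}
\langle h_\Gamma|y\rangle&=&\frac{2\sqrt{RR_0}}{R_0+R+\gamma+\Gamma}
\langle h_\Gamma|f\rangle,  \label{o1}\\
\langle h_\lambda|w_{nm}\rangle&=&\frac{\sqrt{R\lambda}\,\Omega_{nm}}
{\lambda(R+\gamma+\lambda)/4+\Omega_{nm}^2}.  \label{o2}
\end{eqnarray}
These are largest for
\begin{equation}
R_0=R+\gamma+\Gamma,\quad
4\Omega_{nm}^2=\lambda_{nm}(R+\gamma+\lambda_{nm}).  \label{match}
\end{equation}
They then equal $\sqrt{\eta(\Gamma)}\langle h_\Gamma|f\rangle$ and
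$\sqrt{\eta(\lambda)}$, where
\begin{equation}
\eta(\lambda)=\frac{R}{R+\gamma+\lambda}.
\end{equation}
The events without scattering thus contribute exactly
\begin{equation}
F_0=|\langle h_\Gamma|f\rangle|^2
\bigg[\sum_{\bf c}\pi_{\bf c}\prod_{j=1}^K
\sqrt{\eta(\lambda_{\sigma_j})}\bigg]^2  \label{F0}
\end{equation}
to the fidelity. Events with scattering leave the reservoir in orthogonal
states and add a nonnegative amount. Since $\lambda_{nm}\le\Gamma$, the seed
$f=h_\Gamma$ gives
\begin{equation}
F\ge F_0\ge\eta(\Gamma)^{N+M}.  \label{FNM}
\end{equation}
For $(N,M)=(2,1)$ this is Eq.~(\ref{main1}), with
$\Gamma=2\kappa_3+\kappa_4$. The required seed is the waveform of ordinary
spontaneous decay. Its arrival time need not be known to the atom, because a
delay of the seed just delays $u$ and $v$.

\subsection{Realization with double-$\Lambda$ atoms}
\label{four}

For $(N,M)=(2,0)$ the model has the four levels of Ref.~\cite{Yuan}:
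$|1\rangle=|0,0\rangle$, $|2\rangle=|e_{20}\rangle$,
$|3\rangle=|1,0\rangle$ and $|4\rangle=|e_{10}\rangle$. The seed drives
$1\to2$, a cw pump drives $3\to4$, and the transitions $2\to3$ and $4\to1$
feed one channel. This is the coupling scheme of Chang \emph{et al.}
\cite{Chang}, who drive it strongly to obtain tightly bunched pairs. We use
the weak drive (\ref{match}) instead and call the device $D(\kappa)$, where
$\kappa$ is its output bandwidth. By the calculation above, it takes any
photon $f$ that starts at $t\ge0$ to $|2_{h_\kappa}\rangle$ with amplitude
\begin{equation}
\sqrt{\eta(2\kappa)\eta(\kappa)}\,\langle h_{2\kappa}|f\rangle .
\label{doubler}
\end{equation}

Three such atoms make a (2+1) source. A seed $h_{4\kappa}$ is divided equally
between two identical devices $D(2\kappa)$, with a relative minus sign. Their
outputs $a$ and $b$ meet on a balanced beam splitter,
$a,b=(a_+\pm a_-)/\sqrt2$. Because
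\begin{equation}
a^\dag(t)a^\dag(t')-b^\dag(t)b^\dag(t')
=a_+^\dag(t)a_-^\dag(t')+a_-^\dag(t)a_+^\dag(t'),
\end{equation}
one photon leaves by each port, which is the Hong-Ou-Mandel effect \cite{HOM}
in reverse. The amplitude for both to be in the mode $h_{2\kappa}$ is
$\sqrt{\eta(4\kappa)\eta(2\kappa)}$. One port is the $\omega_4$ output. The
other feeds $D(\kappa)$, which emits at $\omega_3$. All amplitudes vanish for
$t<0$, so Eq.~(\ref{doubler}) applies again and gives
\begin{equation}
F\ge\eta(4\kappa)\,\eta(2\kappa)^2\,\eta(\kappa)\ge\eta(\Gamma)^4,
\label{F4}
\end{equation}
with $\kappa_3=\kappa$, $\kappa_4=2\kappa$ and $\Gamma=4\kappa$. Simpler atoms
thus cost one more factor $\eta$.

\subsection{Intensity correlations}

Suppose the seed source delivers its photon with probability $\eta_s$ and
vacuum otherwise. In the limit $F\to1$ the probe-FWM correlation function is
$G^{(2)}_{34}(t,t')=2\eta_s|u(t)v(t')|^2$. The number of coincidences per
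pulse and per unit delay $\tau_d=t'-t$ is
\begin{equation}
R_c(\tau_d)=\frac{2\eta_s\kappa_3\kappa_4}{\kappa_3+\kappa_4}
\begin{cases}e^{-\kappa_4\tau_d},&\tau_d\ge0,\\
e^{\kappa_3\tau_d},&\tau_d<0.\end{cases}
\end{equation}
At finite $F$ every detection probability differs from its ideal value by at
most the trace distance, which is at most $\sqrt{1-F}$. For the single-atom
scheme $G^{(2)}_{44}$ vanishes identically while $G^{(2)}_{34}$ does not. The
classical Cauchy-Schwarz inequality between the two outputs is therefore
violated at any cooperativity.

\section{Conversion efficiency}
\label{Conversion}

\subsection{Dependence on the cooperativity}

Let $C=R/\gamma$. With the scales of Ref.~\cite{Yuan},
$\gamma=10^7$~s$^{-1}$ and $1/\Gamma=10~\mu$s, we have
$\eta(\Gamma)=C/(C+1.01)$. Table~\ref{tab} lists the resulting bounds. Since
$8/27=(2/3)^3$, the single-atom scheme surpasses every linear medium once
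$C>2.02$.

\begin{table}[b]
\caption{Lower bounds on $F$ for $\Gamma/\gamma=0.01$. Any linear gain medium
has $F\le8/27\approx0.296$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $C=10$ & $C=100$ & $C=1000$\\ \hline
One atom, Eq.~(\ref{main1}) & 0.749 & 0.970 & 0.9969\\
Three atoms, Eq.~(\ref{F4}) & 0.680 & 0.960 & 0.9959
\end{tabular}
\end{ruledtabular}
\end{table}

A function with transform $1/(s^2+as+b)$, where $a,b>0$, has squared norm
$1/(2ab)$. Equations (\ref{y}) and (\ref{w}) then give the probability of a
(2+1) group without scattering,
\begin{equation}
P_{21}=\eta(\Gamma/2)\,\eta(0)^2,\qquad
\frac{F_0}{P_{21}}\ge1-\frac{3\Gamma}{R+\gamma}.  \label{P21}
\end{equation}
The inequality follows from $F_0/P_{21}\ge[\eta(\Gamma)/\eta(0)]^3$. For
$C=100$ the mode error of these groups is below $3\times10^{-4}$.

The dependence on $C$ is optimal in the following sense. Take any emitter,
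even a pulsed one, whose output channels have vacuum input and for which
$L_3^\dag L_3+L_4^\dag L_4\le C\sum_jJ_j^\dag J_j$. Let $Q_k$ be the
probability of at least $k$ output photons before any scattering. In the
sector with $k$ photons and no scattering, the emission rate is at most $C$
times the scattering rate. The time integral of the former is $Q_{k+1}$, and
that of the latter is at most $Q_k-Q_{k+1}$. Hence
$Q_{k+1}\le Q_kC/(1+C)$, and
\begin{equation}
F_0\le[C/(1+C)]^3 .  \label{Cbound}
\end{equation}
This iterates the familiar one-photon limit \cite{Gorshkov}. Equation
(\ref{F0}) attains it as $\Gamma\to0$.

\subsection{Limit for all cw-pumped sources}

We now allow arbitrary normalized $f$, $u$ and $v$. By a cw-pumped source we
mean a quantum channel from the seed to the outputs that commutes with time
shifts. This describes a device that starts in a stationary state and has
constant couplings in a rotating frame. Let a tilde denote the unitary Fourier
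transform, with frequencies measured from the carriers, and let $*$ denote
convolution. The distributions of total frequency in the seed and in the target
are
\begin{equation}
p=|\tilde f|^2,\qquad q=|\tilde u|^2*|\tilde u|^2*|\tilde v|^2 .
\end{equation}
We shall show that the supremum of $F$ over all such sources, with a common
delay of $u$ and $v$ allowed, is
\begin{equation}
F_{\rm cw}=\sup_r\left[\int d\omega\sqrt{p(\omega)\,(q*r)(\omega)}\right]^2,
\label{main2}
\end{equation}
where $r$ runs over probability measures on the real line.

For the upper bound we use the covariant dilation theorem \cite{Scutaru}. If a
channel commutes with time shifts $U_t$ of the input and $U'_t$ of the output,
it has a Stinespring isometry $V$ with $VU_t=(U'_t\otimes W_t)V$, where $W_t$
is a unitary group of the environment. The total frequency in $V|f\rangle$ is
therefore distributed as $p$. Write
$\langle2_u,1_v|V|f\rangle=\sqrt F|\chi\rangle$, and let $r$ be the frequency
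distribution of the normalized environment state $\chi$. The vector
$|2_u,1_v\rangle|\chi\rangle$ has distribution $q*r$ and overlap $\sqrt F$
with $V|f\rangle$. We divide the frequency axis into intervals, apply the
Cauchy-Schwarz inequality in each spectral subspace, and refine the
intervals. This gives $\sqrt F\le\int\sqrt{p\,(q*r)}$. A delay does not
change $q$.

\subsection{Emitters that approach the limit}

Let $\Phi$ be any normalized state of $K$ photons in $d$ output channels, with
total-frequency distribution $q_\Phi$. We construct an emitter of the form
(\ref{HI}), with finitely many levels and a dark initial state. Its output has
an overlap with a delayed copy of $\Phi$ arbitrarily close to
$\int\sqrt{p\,q_\Phi}$.

As before we use the variables $(c_1,t_1)$ and $(c_j,\tau_j)$, $j\ge2$. A time
shift acts on $t_1$ alone. The Fourier transform in $t_1$ thus gives a vector
$\tilde\Phi(\omega)$ in the remaining variables, and
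$q_\Phi=\|\tilde\Phi\|^2$.

First we provide levels that emit the last $K-1$ photons, in the spirit of
sequential generation \cite{Schon}. Fix a unit of time. Let ${\cal E}$ be the
space of $\mathbb C^d$-valued functions of $\tau\ge0$ equal to $e^{-\tau}$
times a polynomial of degree below $J$, with the $L^2$ scalar product. By the
completeness of the Laguerre functions these spaces become dense as $J$ grows.
Take orthogonal manifolds of levels ${\cal M}_k={\cal E}^{\otimes k}$ for
$0\le k<K$, where ${\cal M}_0$ is the dark state $|0\rangle$. On
${\cal M}_k$, $k\ge1$, let $\partial$ differentiate the first factor. Let
$L_c:{\cal M}_k\to{\cal M}_{k-1}$ evaluate component $c$ of that factor at
$\tau=0$. Integration by parts gives
\begin{equation}
\partial+\partial^\dag=-\textstyle\sum_cL_c^\dag L_c .
\end{equation}
With $H=i(\partial-\partial^\dag)/2$ the no-jump generator is therefore
$\partial$, and $L_ce^{\partial\tau}$ evaluates the first factor at
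$(c,\tau)$. An emitter placed in a state $\psi\in{\cal M}_{K-1}$ consequently
radiates exactly the amplitude $\psi(c_2,\tau_2;\dots;c_K,\tau_K)$ and ends in
$|0\rangle$.

Second, we choose the response to the seed. Put
\begin{equation}
T(\omega)=e^{-i\arg\tilde f(\omega)}\,
\tilde\Phi(\omega)/\|\tilde\Phi(\omega)\|,
\end{equation}
and $T=0$ where $\tilde\Phi=0$. Then $\|T(\omega)\|\le1$ and
\begin{equation}
\int d\omega\,\langle\tilde\Phi|T\rangle\tilde f
=\int d\omega\sqrt{p\,q_\Phi}.  \label{ideal}
\end{equation}
We project $T$ on the finite-dimensional space
$\mathbb C^d\otimes{\cal M}_{K-1}$, cut it off at large $|\omega|$, convolve
it with a narrow Fej\'er kernel, and multiply it by $1-\varepsilon$. None of
these steps raises $\sup\|T\|$. Each can be made to change the left side of
Eq.~(\ref{ideal}) arbitrarily little, by dominated convergence with the
majorant $\sqrt{p\,q_\Phi}$.

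The impulse response of the new $T$ is bounded and vanishes outside an
interval $[-t_0,t_0]$. Delaying both it and $\Phi$ by $t_0$ makes it causal
and preserves the overlap. Polynomials times $e^{-t}$ are dense in
$L^1(0,\infty)$, and an $L^1$ approximation of the response approximates $T$
uniformly. We may thus take $T$ to be rational in $s=-i\omega$, stable, zero
at infinity, and such that $\sup\|T\|<1$.

Third, we realize this response. The bounded real lemma \cite{Zhou} states
that such a function can be written as
$T={\sf C}(s-{\sf A})^{-1}{\sf B}$ with finite matrices satisfying
\begin{equation}
{\sf S}\equiv-({\sf A}+{\sf A}^\dag+{\sf B}{\sf B}^\dag
+{\sf C}^\dag{\sf C})\ge0 .
\end{equation}
Add one more manifold, on which ${\sf A}$ acts. Give it the Hamiltonian
$i({\sf A}-{\sf A}^\dag)/2$, the seed coupling $L_0=|0\rangle{\sf B}^\dag$,
and loss operators with $\sum_jJ_j^\dag J_j={\sf S}$. Let $L_c$ map it to
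${\cal M}_{K-1}$ by component $c$ of ${\sf C}$. Each $L_c$ sends different
manifolds to different manifolds, so $L_c^\dag L_c$ does not mix them. The
analogue of Eq.~(\ref{x}) is $\dot x={\sf A}x+{\sf B}f$. The first emission
has the amplitude ${\sf C}x(t_1)$, whose transform is $T\tilde f$. By the
first step this is also the full $K$-photon amplitude, which completes the
construction.

Finally, given $r$, let $\Phi$ be $|2_u,1_v\rangle$ together with a fourth
photon in a channel that is discarded. Take the spectrum of that photon to be
$r$ convolved with a narrow Gaussian. As the Gaussian narrows, $q_\Phi\to q*r$
in $L^1$, so $\int\sqrt{p\,q_\Phi}\to\int\sqrt{p\,(q*r)}$. Discarding a
channel cannot lower the fidelity. This proves Eq.~(\ref{main2}).

\subsection{Consequences for the bandwidths}

Let $f=h_{\Gamma_s}$, $u=h_{\kappa_3}$ and $v=h_{\kappa_4}$. Then $p$ and $q$
are Lorentzians of widths $\Gamma_s$ and $\Gamma=2\kappa_3+\kappa_4$. For
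$\Gamma_s\ge\Gamma$, a Lorentzian $r$ of width $\Gamma_s-\Gamma$ gives
$F_{\rm cw}=1$. For $\Gamma_s<\Gamma$ put $\zeta=\sqrt{p/q}$, so that
\begin{equation}
\Big[\int\!\sqrt{p\,(q*r)}\Big]^2\le\int\frac p\zeta\;\int\zeta\,(q*r).
\end{equation}
Both $\zeta$ and $q$ are even and decrease with $|\omega|$. They are
therefore positive mixtures of indicator functions of centered intervals, and
$\int\zeta(\omega)q(\omega-\omega')d\omega$ is largest at $\omega'=0$. The
right side is thus at most $(\int\sqrt{pq})^2$, which a point mass at zero
attains. Gauss's integral for the arithmetic-geometric mean gives
\begin{equation}
F_{\rm cw}=\frac{\Gamma_s\Gamma}{{\rm AGM}(\Gamma_s,\Gamma)^2}<1
\qquad(\Gamma_s<\Gamma).
\end{equation}
The scheme of Sec.~\ref{Generation} works at $\Gamma_s=\Gamma$. It therefore
emits the shortest exponential pulses compatible with unit fidelity.

Reference \cite{Yuan} aims at probe photons in the mode of the seed, $u=f$.
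No cw-pumped source does this perfectly, whatever $f$ and $v$ are. We adapt
the argument for state-dependent cloning \cite{Bruss}. The modulus $S$ of the
overlap between $f$ and a shifted copy varies continuously from $1$ to $0$, so
some shift gives $S=1/\sqrt3$. The two targets then overlap by at most $S^2$.
Each output lies at Bures angle $\vartheta=\arccos\sqrt F$ from its target.
This angle is a metric that channels cannot increase, so
$\arccos S^2\le2\vartheta+\arccos S$. It follows that
\begin{equation}
F\le\frac12+\frac{5}{6\sqrt3}\approx0.981\qquad(u=f).
\end{equation}
The change of waveform in our scheme is thus unavoidable.

\section{Applications of the (2+1) source}
\label{Application}

The single-atom source heralds a two-photon Fock state even when the seed
source is poor. Let the FWM photon be detected with efficiency $\epsilon$ and
without dark counts. A click has probability at most $\epsilon\eta_s$, since
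vacuum input gives no output and one seed gives at most one FWM photon. A
click together with the probe state $|2_u\rangle$ has probability at least
$\epsilon\eta_sF$. The heralded fidelity is therefore at least $F$ for every
$\epsilon$ and $\eta_s$, including the value $\eta_s\approx9\%$ used in
Ref.~\cite{Yuan}. No spectral filter or time gate is needed.

The conversion is also coherent, because the atom returns to $|0,0\rangle$.
The map
\begin{equation}
\alpha_0|0\rangle+\alpha_1|1_{h_\Gamma}\rangle\to
\alpha_0|0,0\rangle+\alpha_1|2_u,1_v\rangle
\end{equation}
is realized with fidelity at least
$(|\alpha_0|^2+|\alpha_1|^2\sqrt{F_0})^2\ge F_0$. In the same way, a seed
shared equally between two atoms of type $(N,0)$ becomes the single-mode NOON
state $(|N_u,0\rangle+|0,N_u\rangle)/\sqrt2$ with fidelity at least
$\eta(N\kappa_3)^N$.

\section{Discussion}
\label{Discussion}

Dephasing of the intermediate lower states can be included through jump
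operators $\sqrt{\gamma_d}|n,m\rangle\langle n,m|$. They add
$-\gamma_d\alpha/2$ to the first of Eqs.~(\ref{ab}). The best pump then has
$4\Omega_{nm}^2=(\lambda_{nm}+\gamma_d)(R+\gamma+\lambda_{nm})$. Equation
(\ref{F0}) remains a lower bound on $F$ if, for $j\ge2$, we replace
\begin{equation}
\eta(\lambda)\to\eta(\lambda)\,\frac{\lambda}{\lambda+\gamma_d}.
\end{equation}
The useful regime is $\gamma_d\ll\kappa_3,\kappa_4\ll R$. Since
Eq.~(\ref{match}) maximizes Eqs.~(\ref{o1}) and (\ref{o2}), errors in $R_0$
and in the pump strengths enter $F_0$ only at second order.

The improvement over Ref.~\cite{Yuan} requires a saturable emitter in place of
a linear ensemble, and Sec.~\ref{linear} shows that some departure from
Eq.~(\ref{Bog}) is necessary. Our results are exact for the Markovian model
(\ref{HI}). That model presumes cavity linewidths well above $R$, stable pump
phases, and transitions that can be addressed separately. Propagation losses
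and off-resonant couplings are not included. We have not assigned the ten
levels to a particular atom, and the version of Sec.~\ref{four} is probably
closer to experiment, since a circuit with its four levels is designed in
Ref.~\cite{Chang}. The construction behind Eq.~(\ref{main2}) assumes freely
chosen couplings and gives no bound on the number of levels. All numbers
quoted are evaluations of the formulas above.

\section{Conclusion}
\label{Conclusion}

One seed photon and cw pumps suffice to generate a single-mode (2+1) group
with fidelity approaching unity. The seed sets the time of the first emission,
and a harmonic cascade supplies the remaining intervals. The resulting source
has no unseeded background and no larger groups, and it exceeds the limit
$8/27$ of linear gain media at a cooperativity of about two. It attains both
the cooperativity limit (\ref{Cbound}) and the bandwidth limit
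$2\kappa_3+\kappa_4\le\Gamma_s$. For all other pulse shapes,
Eq.~(\ref{main2}) gives the best fidelity that continuous pumping allows.

\end{document}
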